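\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of the cup product formula\\ of McCallum and Sharifi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction} \label{intro}

The subject of this paper is a formula of McCallum and Sharifi that
expresses a cup product in Galois cohomology as an ideal class. Fix an
integer $n \ge 1$ and a number field $K$ with $\mu_n \subset K$. Fix also
a finite set $S$ of places of $K$ containing the real places and the
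divisors of $n$. We write $K_S$ for the largest extension of $K$
unramified outside $S$, and $G_{K,S}$ for its Galois group. By Kummer
theory, the cup product on $H^1(G_{K,S},\mu_n)$ gives a pairing
\[
  (\ ,\ )_S \colon D_K \times D_K \to H^2(G_{K,S},\mu_n^{\otimes 2}),
  \qquad D_K = K^\times \cap K_S^{\times n}.
\]
The classes in the target that vanish at every place of $S$ form a copy
of $C_{K,S}/nC_{K,S} \otimes \mu_n$, where $C_{K,S}$ is the $S$-class
group. When $(a,b)_S$ is such a class, \cite[Theorem~2.4]{MS} identifies
it. In that case $b$ is the norm of an element $\gamma$ of
$L = K(a^{1/n})$. The ideal of $\gamma$ factors as
$\fc^{1-\sigma}\fb^{n/[L:K]}$, where $\sigma$ generates $\Gal(L/K)$ and
$\fb^n$ is the ideal of $b$, and the formula reads
\[
  (a,b)_S = \Bigl([N_{L/K}\fc] + \frac n2 [\fb]\Bigr)
  \otimes (a^{1/n})^{\sigma-1}.
\]

The proof in \cite{MS} goes through the nonabelian cohomology of
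$PSL_n(K_S)$. Bleher and Chinburg \cite{BC} adapt the same argument to
curves over finite fields. For $n$ a prime power, Sharifi
\cite[Theorem~5.4]{Sh} extends the formula to Massey products by way of
Galois embedding problems and a transgression map. Ahlqvist and Carlson
\cite{AC1,AC2} obtain formulas of a dual kind, in greater generality,
from Artin--Verdier duality.

In Section~\ref{formula}, we prove the formula for every $n$ and every
degree $[L:K]$ directly from the definitions of its two sides
(Theorem~\ref{main}). The factorization of $\gamma$ tells us how to pass
from a generator in $K_S$ of one conjugate of $\fc$ to a generator of the
next. The action of $G_{K,S}$ on the generators obtained in this way is
described by a single identity, \eqref{key} below. Applying this identity
twice produces the cup product, and multiplying it over the conjugates
produces the norm of $\fc$. Class field theory is used only to know that
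the objects in the statement exist. In Section~\ref{earlier}, we say
which ingredients of the argument come from \cite{MS} and \cite{Sh}, and
which steps of those proofs it removes.

\section{The cup product as an ideal class} \label{formula}

We begin by writing down cocycles for both sides of the formula. Set
$G = G_{K,S}$. All cochains are continuous, and the group
$\mu_n^{\otimes 2}$ is written additively. Since $G$ acts trivially on
$\mu_n$, we may identify $H^2(G,\mu_n) \otimes \mu_n$ with
$H^2(G,\mu_n^{\otimes 2})$.

For $K \subseteq F \subseteq K_S$, let $\OO_{F,S}$ be the ring of
$S$-integers of $F$, and abbreviate it to $\OO_S$ when $F = K_S$. Suppose
that $F/K$ is finite. By a \emph{generator} of a fractional ideal $\fa$
of $\OO_{F,S}$ we shall mean an element $\eta \in K_S^\times$ with
$\eta\OO_S = \fa\OO_S$. The principal ideal theorem
\cite[VI, \S 7]{Ne} says that each ideal of $F$ becomes principal in the
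Hilbert class field of $F$, which lies in $K_S$. So generators exist, and
they are unique up to $\OO_S^\times$.

When $F = K$, the class $[\fa] \in C_{K,S}/nC_{K,S}$ is regarded as an
element of $H^2(G,\mu_n)$ in the usual way
\cite[Section~VIII.3]{NSW}: one applies the connecting map of
\[
  1 \to \mu_n \to \OO_S^\times \xrightarrow{n} \OO_S^\times \to 1
\]
to the cocycle $g \mapsto g\eta/\eta$. In other words, if
$u \colon G \to \OO_S^\times$ is a cochain with $u_g^n = g\eta/\eta$ for
a generator $\eta$ of $\fa$, then $[\fa]$ is represented by
\begin{equation} \label{idealcocycle}
  (g,h) \mapsto u_g \, g(u_h) \, u_{gh}^{-1}.
\end{equation}
This is also the convention of \cite{MS}.

The group $D_K$ consists of the elements of $K^\times$ whose valuation at
each prime outside $S$ is divisible by $n$. Take $a,b \in D_K$, choose
$n$th roots $\alpha$ of $a$ and $\beta$ of $b$, and put
$\chi_a(g) = g\alpha/\alpha$ and $\chi_b(g) = g\beta/\beta$. By
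definition, $(a,b)_S$ is the class of
$(g,h) \mapsto \chi_a(g) \otimes \chi_b(h)$. Adding the coboundary of
$g \mapsto \chi_a(g) \otimes \chi_b(g)$, and using that
$x \otimes y = y \otimes x$ in the tensor square of a cyclic group, we
see that $(a,b)_S$ is also represented by
\begin{equation} \label{cupcocycle}
  (g,h) \mapsto -\bigl(\chi_b(g) \otimes \chi_a(h)\bigr).
\end{equation}

Put $L = K(\alpha)$, $d = [L:K]$ and $e = n/d$. Let $\sigma$ be a
generator of the cyclic group $\Gal(L/K)$, and put
$\xi = \sigma\alpha/\alpha \in \mu_d$. Let $\fb$ be the fractional ideal
with $\fb^n = b\OO_{K,S}$, so that $\beta$ is a generator of $\fb$. The
remaining data in the formula are supplied by a standard lemma.

\begin{lemma} \label{data}
  Suppose that the Hilbert symbol $(a,b)_v$ is trivial for each
  $v \in S$. Then $b = N_{L/K}\gamma$ for some $\gamma \in L^\times$. For
  each such $\gamma$, there is a fractional ideal $\fc$ of $\OO_{L,S}$
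  with
  \begin{equation} \label{factor}
    \gamma\OO_{L,S} = \fc^{1-\sigma}\fb^{e}.
  \end{equation}
\end{lemma}

\begin{proof}
  The element $b$ is a norm from $K_v(\alpha)$ at every place $v$. For
  $v \in S$, this is what the hypothesis says \cite[V, \S 3]{Ne}. For
  finite $v \notin S$, the extension is unramified and its degree divides
  the valuation of $b$. All other places are complex. By Hasse's norm
  theorem \cite[VI, \S 4]{Ne}, being a norm everywhere locally from a
  cyclic extension implies being a norm globally, so $\gamma$ exists.

  The ideal $\gamma\fb^{-e}\OO_{L,S}$ has trivial norm. Its part above a
  prime $\fq \notin S$ can therefore be written as $\fQ^{P(\sigma)}$,
  where $\fQ$ is a prime above $\fq$ and $P \in \ZZ[X]$ satisfies
  $P(1) = 0$. As $1-X$ divides $P$, we get \eqref{factor}.
\end{proof}

The following is \cite[Theorem~2.4]{MS}. As there, the term
$\frac n2[\fb]$ is read as $0$ when $n$ is odd.

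\begin{theorem}[McCallum--Sharifi] \label{main}
  Let $a,b \in D_K$ satisfy $(a,b)_v = 1$ for each $v \in S$. For any
  $\gamma$ and $\fc$ as in Lemma~\ref{data}, we have
  \[
    (a,b)_S = \Bigl([N_{L/K}\fc] + \frac n2[\fb]\Bigr) \otimes \xi.
  \]
\end{theorem}

\begin{proof}
  Choose a generator $y_0$ of $\fc$, and define
  \begin{equation} \label{recursion}
    y_{i+1} = \frac{\beta^e}{\sigma^i\gamma}\, y_i \qquad (i \ge 0).
  \end{equation}
  By \eqref{factor}, $y_i$ is a generator of $\sigma^i\fc$. Moreover,
  $y_{i+d} = y_i$, because $\beta^{ed} = b = N_{L/K}\gamma$.

  For $g \in G$, write $g|_L = \sigma^{m_g}$ with $0 \le m_g < d$. Both
  $gy_0$ and $y_{m_g}$ generate $\sigma^{m_g}\fc$, so
  $u_g = gy_0/y_{m_g}$ defines a continuous cochain with values in
  $\OO_S^\times$. Applying $g$ to \eqref{recursion} gives
  $gy_{i+1}/gy_i = \chi_b(g)^e \, y_{i+m_g+1}/y_{i+m_g}$, and hence
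  \begin{equation} \label{key}
    gy_i = u_g \, \chi_b(g)^{ei} \, y_{i+m_g} \qquad (i \ge 0).
  \end{equation}

  We use \eqref{key} in two ways. First, for $g,h \in G$, it gives
  \[
    u_{gh}\, y_{m_g+m_h} = ghy_0 = g(u_h y_{m_h})
    = g(u_h)\, u_g \, \chi_b(g)^{em_h} \, y_{m_g+m_h},
  \]
  that is,
  \begin{equation} \label{first}
    u_g \, g(u_h) \, u_{gh}^{-1} = \chi_b(g)^{-em_h}.
  \end{equation}
  Second, multiply \eqref{key} over $0 \le i < d$. The exponents $ei$ add
  up to the integer $t = n(d-1)/2$, and we obtain
  \begin{equation} \label{second}
    u_g^d = g\eta/\eta, \qquad \text{where }
    \eta = \beta^{-t} y_0 y_1 \cdots y_{d-1}.
  \end{equation}
  The element $\eta$ is a generator of the fractional ideal
  $\fa = \fb^{-t} N_{L/K}\fc$ of $\OO_{K,S}$.

  By \eqref{second}, we have $u_g^n = g(\eta^e)/\eta^e$. Thus
  \eqref{first} is the cocycle \eqref{idealcocycle} for the class
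  $e[\fa]$. Write $\xi = \zeta^e$ with $\zeta \in \mu_n$. Then
  $[\fa] \otimes \xi = e[\fa] \otimes \zeta$ is represented by
  \[
    \chi_b(g)^{-em_h} \otimes \zeta
    = -\bigl(\chi_b(g) \otimes \xi^{m_h}\bigr)
    = -\bigl(\chi_b(g) \otimes \chi_a(h)\bigr),
  \]
  which is \eqref{cupcocycle}. Therefore
  \[
    (a,b)_S = \bigl([N_{L/K}\fc] - t[\fb]\bigr) \otimes \xi.
  \]
  Since $\xi^d = 1$, only the residue of $t$ modulo $d$ matters. If $n$
  is odd, then so is $d$, and $t \equiv 0 \pmod d$. If $n$ is even, then
  $-t = (1-d)\frac n2 \equiv \frac n2 \pmod d$.
\end{proof}

The statement in \cite{MS} introduces $\sigma$ only as an element of
$\Gal(L/K)$, although its proof takes $\sigma$ to be a generator. For
completeness, we record what holds for an arbitrary element.

\begin{corollary} \label{anyelement}
  Let $a$, $b$ and $\gamma$ be as in Theorem~\ref{main}, and suppose that
  $\gamma\OO_{L,S} = \fc^{1-\tau}\fb^e$ for some fractional ideal $\fc$
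  and some $\tau \in \Gal(L/K)$. Then
  \[
    (a,b)_S = [N_{L/K}\fc] \otimes \frac{\tau\alpha}{\alpha}
    + \frac n2[\fb] \otimes \xi.
  \]
\end{corollary}

\begin{proof}
  Write $\tau = \sigma^k$ with $k \ge 1$, so that
  $\tau\alpha/\alpha = \xi^k$. Apply Theorem~\ref{main} to the ideal
  $\fc^{1+\sigma+\cdots+\sigma^{k-1}}$, whose norm is $(N_{L/K}\fc)^k$.
\end{proof}

Thus the formula of Theorem~\ref{main} holds for any $\sigma$ satisfying
\eqref{factor} if $n$ is odd or $b$ is an $S$-unit. In general a
generator is needed. Take $n = 2$, $K = \QQ(\sqrt{-35})$ and
$S = \{(2)\}$. Here $2$ is inert, and $C_{K,S}$ has order $2$ and is
generated by the prime $\fb$ above $5$. For $a = 5$, $b = -5$ and
$\gamma = \sqrt5$, we may take $\fc$ to be trivial, and the theorem gives
$(5,-5)_S = [\fb] \otimes (-1) \neq 0$. The factorization \eqref{factor}
also holds with $\sigma = 1$, for which the formula would give $0$.

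\section{Relationship with earlier proofs} \label{earlier}

Solving the recursion \eqref{recursion} gives
\[
  y_i = \frac{y_0\,\beta^{ei}}
  {\gamma \cdot \sigma\gamma \cdots \sigma^{i-1}\gamma}
  \qquad \text{and} \qquad
  \eta = y_0^d \, b^{1-d} \prod_{i=0}^{d-1} (\sigma^i\gamma)^i.
\]
Both of these products of conjugates of $\gamma$ have been used before.
The first is familiar from the proof of Hilbert's Theorem~90, and it
gives the entries of a diagonal matrix in the proof of
\cite[Theorem~2.4]{MS}. Our product over $i$ corresponds to taking the
determinant of that matrix. The second is, up to normalization, the
derivative $D^{(1)}\gamma$ of \cite[Section~3]{Sh}, which is the usual
Kummer generator of a Heisenberg extension (see also
\cite[Section~3]{MT}). The form of the formula with the exponent
$n(d-1)/2$ is stated in \cite{Sh2}.

What we add is the decision to start the recursion at a generator of
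$\fc$, so that the $y_i$ generate the conjugates of $\fc$, together with
the resulting identity \eqref{key}. The cochain $u$ then takes values in
$\OO_S^\times$ from the outset. As the class of an ideal in
$H^2(G,\mu_n)$ is defined by just such a cochain, there is no second
description of that class with which it must be compared.

It is this comparison that requires the machinery of the earlier proofs.
In \cite{MS}, the cup product is first realized as the coboundary of a
cocycle in $PSL_n(K_S)$. It is then converted into an ideal class using
the Brauer group, Hilbert's Theorem~90 for $GL_n$, and the
anticommutation of the connecting maps in a three-by-three diagram of
groups. That route computes $(a,-ab)_S$, so it also calls for a formula
for $(a,a)_S$ and the subtraction of $(a,-a)_S$, and it is carried out
after a reduction to $d = n$. In \cite{Sh}, the cup product is treated as
the obstruction to an embedding problem. This is identified with the
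transgression of $D^{(1)}\gamma$, which must in turn be identified with
an ideal class. That method also gives the higher Massey products, which
we do not treat. For the cup product, the steps of either proof are
replaced by \eqref{first} and \eqref{second}.

\end{document}
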